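\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\Texit}{T_{\mathrm{exit}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf Slow Energy Descent for Arbitrary Gradients:\\ Sharp Criteria for Slaving and Gradient Invariance.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract.}
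Guckir Cakir and Promislow derived the leading-order motion near a low-energy manifold for gradients that satisfy several compatibility conditions, and asked whether the flow remains slaved to the tangent plane for other gradients. We treat all gradients in their class by energy methods. First we remove the compatibility conditions, reduce the error, and replace their smallness condition by a weaker one that is optimal up to a constant. Then we dispense with the spectral gap. For every gradient we bound the error of the reduced flow from above and from below by explicit quantities. When the induced metric has comparable eigenvalues, this gives a necessary and sufficient condition for slaving to hold for the energy and all of its small linear tilts. In infinite dimensions, every energy with a nontrivial slow flow admits a gradient for which slaving fails. For multi-pulses of the Functionalized Cahn-Hilliard energy we derive the $H^{-s}$ pulse dynamics for all $s\geq0$, uniformly in the domain length when $s<3/2$, and show that gradient invariance holds exactly for $s\leq 3/2$.

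\section{Introduction}

A dissipative model is often specified by an energy $J$ and a non-negative self-adjoint operator $\cG$, the gradient, which together generate the flow
\begin{equation}\label{e:flow}
u_t=-\cG\nabla_X J(u)
\end{equation}
on a Hilbert space $X$. Slow motion occurs near a manifold $\cM=\{\Phi(p)\}$ along which the energy is almost constant and away from which it grows quadratically. These are properties of the energy alone. Since the gradient is usually the less certain part of the model, one wants to know how the slow motion depends on it.

The energy landscape (EL) method of Otto and Reznikoff \cite{OR} and Bates, Fusco, and Karali \cite{BFK} traps orbits near $\cM$ and bounds their speed, but gives no equation of motion. The spectral renormalization (SRN) method \cite{Prom} gives such an equation when the linearized flow has a spectral gap. The two were compared by Guckir Cakir and Promislow \cite{CP}, whose work is the closest to ours. Their main result, \cite[Theorem 2.8]{CP}, concerns a manifold with residual $\delta$ and a gradient whose action on the nonlinearity, the residual, and the tangent plane is controlled by a parameter $\rho$ (their hypotheses (EH2) and (EH3)). If $\delta\rho^3\ll1$, it yields the reduced flow with error $O(\delta^2\rho^6)$. They leave open whether, for the remaining gradients, the failure of the SRN method is technical or reflects a flow that is not slaved to its tangential projection.

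The candidate for the reduced flow is classical. It is the gradient flow of the restricted energy in the induced metric,
\begin{equation}\label{e:red}
g(q)\dot q=-\nabla E(q),\qquad E:=J\circ\Phi,\qquad g_{ij}:=\ip{\cG^{-1}\partial_i\Phi}{\partial_j\Phi}_X .
\end{equation}
Laws of this type were justified for the Allen-Cahn equation in \cite{CarrPego,FH} and for the Cahn-Hilliard equation in \cite{ABF,BX}. They also arise as limits in the variational theory of gradient flows \cite{SS,Mielke}; in particular, Fatkullin and Slastikov \cite{FS} derive \eqref{e:red}, without a rate, for a fixed mobility in finite dimensions. The question of \cite{CP} calls for estimates that are uniform in $\cG$, because in applications the gradient degenerates as $\delta\to0$.

We prove two such estimates. Theorem \ref{t:gap} gives attraction to $\cM$ and the law \eqref{e:red} without (EH2) or (EH3), under the condition $\delta\rho K\ll1$. Here $K$ measures the curvature of $\cM$ in the metric of $\cG$, and can always be taken between $\rho$ and $C\rho^2$. This threshold is optimal throughout that range. Theorem \ref{t:main}, the main result, makes no use of a spectral gap or of the size of $\cG^{-1}$. It bounds the error in \eqref{e:red} from both sides in terms of a seminorm which measures how much dissipation an orbit can save by leaving the manifold. Corollary \ref{c:iff} turns this into a necessary and sufficient condition for slaving. Corollary \ref{c:bad} answers the question of \cite{CP}: slaving does fail for suitable gradients, whatever the energy.

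The proofs combine several known devices. We use the energy-dissipation inequality of \cite{OR}, coordinates adapted to the metric as in \cite{ABF,BX}, the energy excess of \cite{SS}, a distance estimate modeled on the theory of monotone operators \cite{Brezis}, and a duality step of Aubin-Nitsche type. The interplay of energy, dissipation, and distance was used in the absence of a spectral gap in \cite{OW}. It was applied to Cahn-Hilliard metastability in \cite{SW}, for much more general initial data than ours but with layer spacing comparable to the domain length.

Our test case, as in \cite{CP}, is the one-dimensional Functionalized Cahn-Hilliard (FCH) energy
\begin{equation}\label{e:FCH}
J(u)=\frac12\int_0^L\bigl(u_{zz}-W'(u)\bigr)^2dz,
\end{equation}
with the gradients $(-\partial_z^2)^s$. Gradient invariance of the $n$-pulse dynamics was obtained in \cite{CP} for $s\in[0,1]$ and pulse spacing $\ell\gg\ln L$. Under that spacing condition we derive the dynamics for all $s\ge0$, and for $s<3/2$ we remove the condition on the slow time scale. The reduced flows agree at leading order, after a rescaling of time, for $s\le 3/2$, and they do not agree for any $s>3/2$.

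\section{An Energy Landscape Approach to Leading-Order Slow Flows}

We first fix hypotheses that involve only the energy and the manifold. We then derive the reduced flow, with and without a spectral gap, and determine when it fails.

\subsection{The Framework}

Let $H\subset X$ be real Hilbert spaces. We write $\|\cdot\|$ for the norm of $H$ and assume $\|v\|_X\le\|v\|$. Let $X_0\subset X$ be a closed subspace of finite codimension with orthogonal projection $\Pi_0$. We assume that $H_0:=H\cap X_0$ is dense in $X_0$, and denote the norm of its dual by $\|\cdot\|_*$. Following \cite{CP}, let $\cC$ be the class of non-negative self-adjoint operators with kernel $X_0^\perp$ and a bounded inverse on $X_0$. For $\cG\in\cC$ we set $\ip{u}{v}_\cG:=\ip{\cG^{-1}u}{v}_X$.

The energy $J$ is $C^1$ on an affine space $\mathcal A$ parallel to $H_0$. A solution of \eqref{e:flow} is a continuous curve in $\mathcal A$ which, for $t>0$, is $C^1$ in $X$ and satisfies
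\begin{equation}\label{e:weak}
\ip{u_t}{v}_\cG=-J'(u)v\quad(v\in H_0),\qquad \frac{d}{dt}J(u)=-\|u_t\|_\cG^2 .
\end{equation}
As in \cite{CP}, we take the flows to be well-posed, so that solutions starting near $\cM$ exist as long as they remain near it.

Let $\cP\subset\R^n$ be closed, with open unit neighborhood $\cP_1$, and let $\Phi\in C^2(\cP_1;\mathcal A)$. The normal space $N_p$ is the set of $w\in H_0$ that are $X$-orthogonal to every $\partial_i\Phi(p)$. We assume that there are $C_0\geq1$ and $0<\omega\le\delta$ for which the following hold for all $p\in\cP_1$.

\medskip
\noindent(\textbf{E0}) The manifold is regular: $\|D\Phi\|+\|D^2\Phi\|\le C_0$ and $\|D\Phi\,\xi\|_X\ge|\xi|/C_0$.

\medskip
\noindent(\textbf{E1}) The energy is normally coercive: there is a symmetric form $\cL_p$ on $H_0$, bounded by $C_0$, with $\cL_p[w,w]\ge\|w\|^2/C_0$ on $N_p$ and
\[
\|J'(\Phi(p)+v)-J'(\Phi(p))-\cL_pv\|_*\le C_0\|v\|^2\qquad\text{for }\|v\|\le 1/C_0 .
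\]

\noindent(\textbf{E2}) The manifold is quasi-steady:
\[
\|J'(\Phi)\|_*+\max_i\|\cL_p\partial_i\Phi\|_*\le C_0\delta,\qquad |\nabla E|+|D^2E|\le C_0\omega .
\]

\begin{remark}
The first bound in (\textbf{E2}) implies the second with $\omega=\delta$ and a larger $C_0$. The separate parameter $\omega$ allows for a force that is smaller than the residual. For a regular manifold and a quadratic bound on the nonlinearity, our hypotheses follow from those that \cite{CP} imposes for the single gradient $\Pi_0$: coercivity is \cite[Lemma 2.6]{CP}, and (\textbf{E2}) follows from their (H0), (H1), and (H3).
\end{remark}

In this section the positive constants $c$ and $C$ depend only on $C_0$ and $n$, and on $T$ where it appears. \emph{They never depend on $\cG$.} We write $A\asymp B$ if $cA\le B\le CA$.

We take initial data $u_0=\Phi(p_0)+w_0$ with $p_0\in\cP$ and $w_0\in N_{p_0}$. By (\textbf{E0}) and the implicit function theorem there is $\eta_1>0$ such that the decomposition
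\begin{equation}\label{e:decomp}
u(t)=\Phi(p(t))+w(t),\qquad w(t)\in N_{p(t)},
\end{equation}
continues uniquely as long as $p\in\cP_1$ and $\|w\|\le\eta_1$. It does not involve the gradient.

\begin{lem}\label{l:land}
If $\eta_1$ is small and $C_1$ is large, then the excess energy $e:=J(u)-E(p)+C_1\delta^2$ satisfies $e\asymp\|w\|^2+\delta^2$, and
\begin{equation}\label{e:land}
J'(u)w\ge ce-C\delta^2,\qquad
|J'(u)D\Phi(p)\xi-\nabla E(p)\cdot\xi|\le Ce|\xi|,\qquad
\|J'(u)\|_*\le C\sqrt e .
\end{equation}
\end{lem}

\begin{proof}
Integrating the expansion in (\textbf{E1}) gives $J(u)-E(p)=\frac12\cL_p[w,w]+O(\delta\|w\|+\|w\|^3)$, and the first claim follows from Young's inequality. For \eqref{e:land}, apply the same expansion to $w$, to $D\Phi(p)\xi$, and to an arbitrary vector. In the second case use $|\cL_p[w,D\Phi\,\xi]|\le C\delta\|w\||\xi|$.
\end{proof}

The gradient enters through the norms $|\xi|_p:=\|D\Phi(p)\xi\|_\cG=(\xi\cdot g(p)\xi)^{1/2}$. We let $\rho\le K$ be numbers such that, on $\cP_1$,
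\begin{equation}\label{e:rhoK}
|\xi|\le\rho|\xi|_p,\qquad \|D^2\Phi(p)[\xi,\zeta]\|_\cG\le K|\xi|_p|\zeta|_p .
\end{equation}
This does not restrict $\cG$, since such numbers exist on every compact piece of the manifold. If $\|\cG^{-1}\|\le1$, then $K=C_0\rho^2$ is admissible.

\begin{lem}\label{l:metric}
Let $p\in\cP$ and $p'=p+\zeta$ with $K|\zeta|_p\le\frac12$. Then $|\zeta|\leq\frac12$, $\frac12|\xi|_p\le|\xi|_{p'}\le2|\xi|_p$, and
\[
\|(D\Phi(p')-D\Phi(p))\xi\|_\cG\le4K|\zeta|_p|\xi|_p,\qquad
\|\Phi(p')-\Phi(p)-D\Phi(p)\zeta\|_\cG\le2K|\zeta|_p^2 .
\]
\end{lem}

\begin{proof}
The first claim follows from $\rho\le K$. Along any curve $q(t)$ we have
\begin{equation}\label{e:transport}
\Bigl|\frac{d}{dt}|\xi|_{q}\Bigr|\le K|\dot q|_q|\xi|_q .
\end{equation}
Take $q=p+t\zeta$. The choice $\xi=\zeta$ gives $|\zeta|_q\le|\zeta|_p/(1-Kt|\zeta|_p)$, so that $\int_0^1K|\zeta|_q\,dt\le\ln2$. This proves the comparison of norms. The remaining bounds follow from Taylor's formula.
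\end{proof}

\subsection{Attraction and the Reduced Flow}

Multiplying $\cG$ by a constant only rescales time. In this subsection we normalize $\|\cG^{-1}\|\le1$, so that $\|v\|_\cG\le\|v\|$, and we take $\rho\ge1$. Let $\Texit$ be the first time at which $p$ leaves $\cP$.

\begin{thm}\label{t:gap}
Assume (\textbf{E0})--(\textbf{E2}). There are $c_0,c_1>0$ such that the following hold, up to time $\Texit$, for every $\cG\in\cC$ with $\|\cG^{-1}\|\le1$ and $\delta\rho K\le c_1$.

(a) Let $\|w_0\|\le c_0/K$ and set $\sigma(t):=\|w_0\|\exp(-ct)+\rho\delta$. Then $\|w\|\le C\sigma$, and there is a curve $\hat p$ with $|\hat p-p|_p\le C\sigma$ such that
\begin{equation}\label{e:law}
\dot{\hat p}=-g(\hat p)^{-1}\nabla E(\hat p)+R,\qquad
|R|_{\hat p}\le C\rho^2\sigma^2,\qquad
\Bigl(\int_t^{t+1}|R|_{\hat p}^2\Bigr)^{1/2}\le CK\sigma(t)^2 .
\end{equation}
If $\operatorname{dist}(p_0,\partial\cP)\ge1$, then $\Texit\ge c/(\rho^2\delta)$.

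(b) Let $\|w_0\|\le c_0$ and $\delta_0:=\sup_\cP E-\inf_\cP E\le c_0$. Then, unless it exits first, the solution reaches $\|w\|\le c_0/K$ within time $C(1+\ln K+K^2\delta_0)$.
\end{thm}

\begin{remark}
Hypothesis (EH3) of \cite{CP} includes the bound $\|\cG^{1/2}f\|_X\le C\rho\|f\|_X$ for tangent vectors $f$. Since
\begin{equation}\label{e:CS}
\|f\|_X^2\le\|\cG^{1/2}f\|_X\|f\|_\cG,
\end{equation}
their $\rho$ is admissible in \eqref{e:rhoK} up to a constant, and their condition $\delta\rho^3\ll1$ implies ours. After the transient, the error in \eqref{e:law} is $O(\delta^2\rho^4)$ in place of $O(\delta^2\rho^6)$. The reduced flow in \cite{CP} is written in coordinates in which $g$ is the identity. Such coordinates exist only when $g$ is flat, so we retain the metric.
\end{remark}

\begin{proof}
By \eqref{e:weak} and \eqref{e:land} we have $ce-C\delta^2\le\|u_t\|_\cG\|w\|$, and hence
\begin{equation}\label{e:EED}
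e\le C(\|u_t\|_\cG^2+\delta^2).
\end{equation}

For (a), we work on the maximal interval on which $p\in\cP$ and $K\|w\|\le\min\{\eta_1,1/300\}$. Consider the function $p'\mapsto\frac12\|u-\Phi(p')\|_\cG^2$ on the ball $|p'-p|_p\le1/(16K)$. On this ball $\|u-\Phi(p')\|_\cG\le1/(2K)$, so by Lemma \ref{l:metric} the Hessian is at least $\frac18g(p)$. The differential at $p$ has $|\cdot|_p$-dual norm at most $\|w\|$. There is therefore a unique minimizer $\hat p$, with $|\hat p-p|_p\le16\|w\|$. It is interior and nondegenerate, hence $C^1$ in time. Differentiating $\ip{u-\Phi(\hat p)}{D\Phi(\hat p)\xi}_\cG=0$ gives
\begin{equation}\label{e:mod}
\xi\cdot g(\hat p)\dot{\hat p}-B[\dot{\hat p},\xi]=\ip{u_t}{D\Phi(\hat p)\xi}_\cG,
\qquad B:=\ip{u-\Phi(\hat p)}{D^2\Phi(\hat p)}_\cG .
\end{equation}
With respect to $|\cdot|_{\hat p}$, the form $B$ has norm at most $\min\{K,C_0\rho^2\}\|w\|\le\frac12$. In particular $|\dot{\hat p}|_{\hat p}\le2\|u_t\|_\cG$.

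Since $|E(\hat p)-E(p)|\le C\rho\delta\|w\|$, for large $C_2$ we have
\[
\cE:=J(u)-E(\hat p)+C_2\rho^2\delta^2\asymp\|w\|^2+\rho^2\delta^2 .
\]
Moreover $\dot\cE\le-\|u_t\|_\cG^2+C\rho\delta\|u_t\|_\cG$, and so, by \eqref{e:EED},
\[
\dot\cE+c\,\cE+\tfrac14\|u_t\|_\cG^2\le C\rho^2\delta^2 .
\]
It follows that $\|w\|\le C\sigma$ and $\int_t^{t+1}\|u_t\|_\cG^2\le C\sigma(t)^2$. As $K\sigma\le c_0+c_1$, the interval extends to $\Texit$ if $c_0$ and $c_1$ are small. Summing over unit time intervals gives $|p(t)-p_0|\le C\rho\|w_0\|+C\rho^2\delta(1+t)$, which bounds $\Texit$ from below.

To estimate $R$, take $|\xi|_{\hat p}=1$ and set $y:=(D\Phi(\hat p)-D\Phi(p))\xi$. By \eqref{e:weak}, \eqref{e:land}, and (\textbf{E2}), the right-hand side of \eqref{e:mod} equals
\[
-\nabla E(\hat p)\cdot\xi+\ip{u_t}{y}_\cG+O(\rho e+\rho^2\delta\|w\|).
\]
Since $|g^{-1}\nabla E|_{\hat p}\le C\rho\delta$, we obtain
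\[
|R|_{\hat p}\le C\min\{K,\rho^2\}\sigma^2+2\sup_\xi|\ip{u_t}{y}_\cG| .
\]
Now $|\ip{u_t}{y}_\cG|\le\|J'(u)\|_*\|y\|\le C\rho^2\sigma^2$, and also $|\ip{u_t}{y}_\cG|\le CK\sigma\|u_t\|_\cG$. These give the two bounds in \eqref{e:law}.

For (b), the quantity $F:=J(u)-\sup_\cP E+C_1\delta^2$ is non-increasing and satisfies $e-\delta_0\le F\le e$. Thus $e\le e(0)+\delta_0$ and \eqref{e:decomp} persists. Choose $c_1$ small compared with $c_0$. While $\|w\|\ge c_0/K$, inequality \eqref{e:EED} gives $\dot F\le-ce\le-c\max\{F,K^{-2}\}$. Since $F\ge-\delta_0$, this cannot last longer than the stated time.
\end{proof}

The threshold in Theorem \ref{t:gap} cannot be improved, except in the value of $c_1$.

\begin{lem}\label{l:sharp}
Let $1\le\rho\le K\le\rho^2$ and $\delta\rho K\ge12$. There is a planar system that satisfies (\textbf{E0})--(\textbf{E2}) with an absolute constant $C_0$, and \eqref{e:rhoK} with $\|\cG^{-1}\|=1$, in which a solution starting on $\cM$ stays within $2/K$ of $\cM$ but has mean speed at least $5/4$ times that of \eqref{e:red}.
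\end{lem}

\begin{proof}
Let $f(x)=K^{-1}\sin(Kx/\rho)$, so that $|f'|\le1/\rho$ and $|f''|\le1$. Take
\[
J=\tfrac12(y-f(x))^2-\delta x,\qquad \Phi(p)=(p,f(p)),\qquad \cG=\operatorname{diag}(\rho^2,1),\qquad\cP=\R.
\]
The hypotheses hold with $\omega=\delta$ and $\cL_p[v,v]=(v_2-f'(p)v_1)^2$. The metric is $g=\rho^{-2}(1+\cos^2(Kp/\rho))$, so \eqref{e:rhoK} holds and the reduced flow has mean speed $\frac23\rho^2\delta$. The full flow is
\[
\dot x=\rho^2\delta+\rho^2(y-f)f',\qquad \dot y=f-y .
\]
The solution starting at the origin has $|y|\le1/K$, and therefore $\dot x\ge\rho^2\delta-2\rho/K\ge\frac56\rho^2\delta$.
\end{proof}

\subsection{Slaving without a Spectral Gap}

The parameter $\delta\rho K$ compares the motion along $\cM$ with the slowest normal mode, even if that mode is barely excited. We now replace it by a quantity that sees only the modes coupled to the motion.

From here on we scale $\cG$ so that $K=1$. Then $\rho\le1$, and nothing is assumed about $\|\cG^{-1}\|$. Solutions of \eqref{e:red} satisfy $|\dot q|_q\le C\Omega$, where
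\[
\Omega:=\rho\omega .
\]
Thus $1/\Omega$ is the time scale on which the reduced flow can cover one radius of curvature. For $v\in H_0$ and $f\in X_0$ we define
\begin{equation}\label{e:semi}
\|v\|_\Omega^2:=\|v\|_\cG^2+\Omega^{-1}\|v\|^2,\qquad
[f]:=\sup\{\ip{f}{v}_\cG:\|v\|_\Omega\le1\}\le\|f\|_\cG .
\end{equation}
Equivalently,
\[
[f]^2=\|f\|_\cG^2-\inf_v\bigl\{\|f-v\|_\cG^2+\Omega^{-1}\|v\|^2\bigr\}.
\]
This is the dissipation saved by deviating from the direction $f$, net of the energy that the deviation costs. Taking suprema over $p\in\cP$ and $|\xi|_p,|\zeta|_p\le1$, we set
\[
\theta:=\sup\,[D\Phi(p)\xi],\qquad \theta':=\max\bigl\{\theta,\ \sup\,\bigl[D^2\Phi(p)[\xi,\zeta]\bigr]\bigr\}\le1 .
\]

Fix $T\ge1$. Let $q$ solve \eqref{e:red} with $q(0)=p_0$ and remain in $\cP$ on $[0,t_1]$, where $t_1\le T/\Omega$. With $\gamma:=\Phi(q)$ we introduce
\[
\varepsilon:=\sup_{t\le t_1}|p(t)-q(t)|_{q(t)},\qquad
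\vartheta^2:=\frac1\Omega\int_0^{t_1}[\dot\gamma]^2\,dt\le C\theta^2 .
\]
The supremum runs over the times at which \eqref{e:decomp} is defined. Thus $\varepsilon$ is the error of the reduced flow, and $\vartheta$ is an average of the seminorm in the direction of motion. The data and the residual are measured by
\[
\beta:=\|w_0\|_\cG+\delta/\sqrt\Omega,\qquad \beta':=\|w_0\|/\sqrt\Omega .
\]

\begin{thm}\label{t:main}
Assume (\textbf{E0})--(\textbf{E2}) with $\delta\le c$, let $\cG\in\cC$, and let $\beta'\le C_0$. Then
\begin{equation}\label{e:lower}
\vartheta^2\le C(\varepsilon+\beta^2+\beta'^2).
\end{equation}
If $\theta+\beta\le c$, then \eqref{e:decomp} holds on $[0,t_1]$ with $\|w\|\le C\sqrt\Omega(\sqrt\varepsilon+\beta+\beta')$, and
\begin{equation}\label{e:upper}
\varepsilon\le C\bigl((\theta+\beta)(\theta'+\beta)+\theta\beta'\bigr).
\end{equation}
\end{thm}

\begin{remark}
For data on $\cM$, and up to the residual term $\beta$, the theorem reads
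\[
c\,\vartheta^2\le\varepsilon\le C\theta\theta' .
\]
It gives the exact order $\theta^2$ of the error when $\vartheta\asymp\theta'$, as happens for a straight line with a constant force. From \eqref{e:semi} we have $\theta'^2\le\Omega\|\cG^{-1}\|$, and this product equals $\omega\rho K$ in the normalization $\|\cG^{-1}\|=1$. The condition of Theorem \ref{t:gap} is thus one way to make $\theta$ small. In Section \ref{s:FCH}, $\theta$ is small while $\Omega\|\cG^{-1}\|$ is arbitrarily large. Finally, $\beta'$ need not be small in \eqref{e:upper}. When $\Omega\asymp\delta$, the data may lie at the distance $O(\sqrt\delta)$ from $\cM$ that the EL method provides, as long as $\|w_0\|_\cG$ is small.
\end{remark}

\begin{proof}
We write
\[
v:=u-\gamma,\qquad d:=|p-q|_q,\qquad m(t):=\sup_{[0,t]}d,\qquad a:=\|v_t\|_\cG+\Omega .
\]
We work on an initial interval on which \eqref{e:decomp} holds and $d\le r$, for a constant $r\le\frac12$. All integrals are over $[0,t]$. Note that $v=\Phi(p)-\Phi(q)+w$, that $\|\dot\gamma\|_\cG\le C\Omega$, and that $|\xi|\le\rho|\xi|_q\le|\xi|_q$.

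\emph{The tangential equation.} From \eqref{e:weak} and \eqref{e:red},
\[
\ip{v_t}{D\Phi(q)\xi}_\cG=\ip{u_t}{(D\Phi(q)-D\Phi(p))\xi}_\cG-J'(u)D\Phi(p)\xi+\nabla E(q)\cdot\xi .
\]
Lemmas \ref{l:land} and \ref{l:metric}, with the bound on $D^2E$, give
\begin{equation}\label{e:tan}
|\ip{v_t}{D\Phi(q)\xi}_\cG|\le C(ad+e)|\xi|_q .
\end{equation}

\emph{The energy excess.} Since $\frac{d}{dt}E(q)=-\|\dot\gamma\|_\cG^2$, we have
\[
\frac{d}{dt}\bigl(J(u)-E(q)\bigr)+\|v_t\|_\cG^2=-2\ip{v_t}{\dot\gamma}_\cG .
\]
By \eqref{e:tan} the right-hand side is at most
\[
C\Omega(ad+e)\le\tfrac12\|v_t\|_\cG^2+C\Omega^2d+C\Omega e .
\]
We integrate, use $|E(p)-E(q)|\le C\Omega d$, and apply Gronwall's inequality to find
\begin{equation}\label{e:excess}
e(t)+\int\|v_t\|_\cG^2\le C\bigl(\Omega m(t)+\|w_0\|^2+\delta^2\bigr)\le C\Omega\bigl(m(t)+\beta^2+\beta'^2\bigr).
\end{equation}
The middle expression is at most $C\delta$. Hence $\|w\|<\eta_1$, and the decomposition persists as long as $d\le r$. Moreover $\|w\|_\cG\le\|w_0\|_\cG+\int\|v_t\|_\cG+2d$, so the Cauchy-Schwarz inequality gives
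\begin{equation}\label{e:wOm}
\|w(t)\|_\Omega\le C\bigl(\sqrt{m(t)}+\beta+\beta'\bigr).
\end{equation}

\emph{The lower bound.} If $\varepsilon\ge\frac12$, then \eqref{e:lower} holds because $\vartheta\le C$. Otherwise we take $r=\frac12$, and \eqref{e:excess} holds on $[0,t_1]$. By \eqref{e:weak} we have $[u_t]\le\sqrt\Omega\,\|J'(u)\|_*$, whence
\[
[\dot\gamma]\le[u_t]+[v_t]\le C\sqrt{\Omega e}+\|v_t\|_\cG .
\]
Squaring, integrating, and using \eqref{e:excess} proves \eqref{e:lower}.

\emph{The distance estimate.} Now let $\theta+\beta\le1$. Then \eqref{e:excess} and \eqref{e:wOm} give $\int a\le C$ and $\|w\|_\Omega\le C$. We pair $v=D\Phi(q)(p-q)+O(d^2)+w$ with $D\Phi(q)(p-q)$. For $r\le\frac14$ this yields
\begin{equation}\label{e:pos}
d\le2\sup_{|\xi|_q=1}\ip{v}{D\Phi(q)\xi}_\cG+2\theta\|w\|_\Omega .
\end{equation}
In particular $d+\|w\|_\cG\le C(\|v\|_\cG+\theta)$. By \eqref{e:tan}, \eqref{e:land}, and Lemma \ref{l:metric},
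\begin{align*}
\frac12\frac{d}{dt}\|v\|_\cG^2
&=\ip{v_t}{\Phi(p)-\Phi(q)}_\cG-J'(u)w-\ip{\dot\gamma}{w}_\cG\\
&\le C(ad+e)d-ce+C\delta^2+C\Omega\theta\|w\|_\cG+C\theta\sqrt{\Omega e} .
\end{align*}
We fix $r$ so small that $Ced$ is absorbed by $-ce$, and apply Young's inequality to the last two terms. The result is
\[
\frac{d}{dt}\|v\|_\cG^2+ce\le Ca\bigl(\|v\|_\cG^2+\theta^2\bigr)+C\delta^2 .
\]
The inequalities of Gronwall and Cauchy-Schwarz now give
\begin{equation}\label{e:dist}
\|v(t)\|_\cG^2+\int e\le C(\theta+\beta)^2,\qquad \Omega\int\|w\|_\Omega\le C(\theta+\beta).
\end{equation}

\emph{The upper bound.} For a fixed $\xi\in\R^n$, estimate \eqref{e:tan} and the definition of $\theta'$ imply
\begin{align*}
\Bigl|\frac{d}{dt}\ip{v}{D\Phi(q)\xi}_\cG\Bigr|
&\le|\ip{v_t}{D\Phi(q)\xi}_\cG|+|\ip{v}{D^2\Phi(q)[\dot q,\xi]}_\cG|\\
&\le C\bigl(ad+e+\Omega\theta'\|w\|_\Omega\bigr)|\xi|_q .
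\end{align*}
By \eqref{e:transport}, the norms $|\xi|_{q(t)}$ are comparable on $[0,t_1]$. The initial value of the pairing is at most $\theta(\beta+\beta')|\xi|_{p_0}$. We integrate, insert the result in \eqref{e:pos}, and use \eqref{e:wOm} and \eqref{e:dist} to obtain
\[
d(t)\le C\theta\sqrt{m(t)}+C\bigl((\theta+\beta)(\theta'+\beta)+\theta\beta'\bigr)+C\int am .
\]
The right-hand side is non-decreasing, so it also bounds $m(t)$. Since $C\theta\sqrt m\le\frac12m+C\theta^2$, Gronwall's inequality gives \eqref{e:upper} on the interval under consideration. If $\theta+\beta$ is small, this bound is less than $r$, and the interval extends to $t_1$.
\end{proof}

\subsection{Gradient Dependence of Slow Flows}

A single energy drives the flow in only one direction at each point. To test all directions we consider the tilted energies $J+\ip{F}{\cdot}_X$, where $F\in X_0$ and $\|F\|_X\le\omega$. They satisfy (\textbf{E0})--(\textbf{E2}) with a larger $C_0$. Let $\bar\varepsilon$ be the supremum of $\varepsilon$ over these tilts, all initial data $\Phi(p_0)$ with $p_0\in\cP$, and all admissible $t_1\le1/\Omega$.

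\begin{cor}\label{c:iff}
Let $\cP$ be a closed ball of radius at least one, and let the eigenvalues of $g$ be comparable, in the sense that $\rho|\xi|_p\le C_0|\xi|$. For any family of energies, manifolds, and gradients with fixed $C_0$ and $n$, and with $\delta^2/\Omega\to0$,
\[
\bar\varepsilon\to0\quad\text{if and only if}\quad\theta\to0 .
\]
\end{cor}

\begin{proof}
Sufficiency follows from \eqref{e:upper}. For necessity we show that $\theta^3\le C(\bar\varepsilon+\delta^2/\Omega)$.

Choose $p\in\cP$ and $|\xi|_p=1$ with $[D\Phi(p)\xi]=\theta$. For a small constant $c_2$, choose $p_0\in\cP$ with $|p_0-p|\le c_2\rho\theta\le\operatorname{dist}(p_0,\partial\cP)$. By Lemma \ref{l:metric}, $[D\Phi(p_0)\xi]\ge\theta/2$ and $|\xi|_{p_0}\le2$. Since $|g(p_0)\xi|\le C/\rho$, there is a tangent vector $F$ at $p_0$ with $\|F\|_X\le\omega$ and $\ip{F}{\partial_i\Phi(p_0)}_X=c\,\Omega(g(p_0)\xi)_i$. The reduced velocities at $p_0$ for the tilts $F$ and $0$ differ by $c\,\Omega D\Phi(p_0)\xi$. One of them therefore satisfies $[\dot\gamma(0)]\ge c\,\Omega\theta$.

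Differentiating \eqref{e:red} gives $|\ddot q|_q\le C\Omega^2$, and hence
\begin{equation}\label{e:acc}
\|\dot\gamma(t)-\dot\gamma(0)\|_\cG\le C\Omega^2t .
\end{equation}
Also $|\dot q|\le C\rho\Omega$. So for $t\le c\theta/\Omega$ the orbit stays in $\cP$ and $[\dot\gamma]\ge c\,\Omega\theta$. Thus $\vartheta^2\ge c\theta^3$, and \eqref{e:lower} completes the proof.
\end{proof}

The failure of slaving is not tied to a special energy, and it cannot be detected from the induced metric.

\begin{cor}\label{c:bad}
Assume (\textbf{E0})--(\textbf{E2}) with $\dim H_0=\infty$ and $\delta^2\le c\,\omega$. Suppose that $\cP$ contains the unit ball about a point $p_0$ at which $|\nabla E(p_0)|\ge\omega/C_0$. For each $\eta\in(0,c)$ there is a bounded $\cG\in\cC$ whose induced metric near $p_0$ differs from that of $\Pi_0$ by $O(\eta)$ in $C^1$, and for which the solution starting at $\Phi(p_0)$ satisfies $|p(t)-q(t)|\ge c$ at some time $t\le1/\omega$.
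\end{cor}

\begin{proof}
Replace $\cP$ by the ball of radius $\frac12$ about $p_0$. The first and second partial derivatives of $\Phi$ on $\cP_1$ then form a relatively compact set $Z\subset H_0$. Choose $y\in H_0$ with $\|y\|^2=\omega$ that is $H$-orthogonal to a fine finite net of $Z$. The functional $\omega^{-1}\ip{y}{\cdot}_H$ equals $1$ at $y$ and is arbitrarily small on $Z$. Since $X_0$ is dense in the dual of $H_0$, there is $\chi\in X_0$ with $\ip{\chi}{y}_X=1$ and $|\ip{\chi}{f}_X|\le\eta$ for $f\in Z$.

Let $\tau$ be the $X$-unit vector in the direction of the reduced velocity at $p_0$ for the gradient $\Pi_0$. On $X_0$ define
\[
Sf:=f+\ip{\chi}{f}_X\tau,\qquad \cG:=(S^*S)^{-1}.
\]
The operator $S$ is invertible because $\ip{\chi}{\tau}_X=O(\eta)$. As $\|Sf-f\|_X\le\eta$ on $Z$, the two metrics are $O(\eta)$-close in $C^1$, and we may take $\rho,K\asymp1$. The normalization $K=1$ then changes all quantities by bounded factors, and $\Omega\asymp\omega$. Finally $Sy=\tau+O(\sqrt\omega)$, so that $\|y\|_\Omega\le C$ and $\ip{\dot\gamma(0)}{y}_\cG\ge c\,\omega$. Hence $[\dot\gamma(0)]\ge c\,\Omega$. By \eqref{e:acc} we have $\vartheta\ge c$ for $t_1=c/\omega$, and \eqref{e:lower} gives $\varepsilon\ge c$.
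\end{proof}

Where slaving does hold, two gradients produce the same reduced orbits precisely when their vector fields $g^{-1}\nabla E$ are parallel. Gradient invariance is therefore a question about the induced metric, which we now settle for the FCH energy.

\section{Pulse Dynamics and the Range of Gradient Invariance in FCH Gradient Flows}
\label{s:FCH}

We consider \eqref{e:FCH} with a smooth potential satisfying $W'(b_-)=0$, $\alpha:=W''(b_-)>0$, and $W'''(b_-)\ne0$. We assume that $u''=W'(u)$ has an even solution $\phi_h>b_-$ homoclinic to $b_-$. All of this holds for a quartic double well whose left minimum $b_-$ is the shallower one.

Let $X=L^2(0,L)$, let $X_0$ consist of the functions of zero mean, and let
\[
H=\{v\in H^2:v'(0)=v'(L)=0\},\qquad \|v\|^2=\|v\|_{L^2}^2+\|v''\|_{L^2}^2 .
\]
The gradients are the powers $\cG_s=(-\partial_z^2)^s$ of the Neumann Laplacian, with $\cG_0=\Pi_0$. The flows are semilinear parabolic equations of order $2s+4$ with a nonlinearity of order $2s+2$, and are well-posed by standard theory \cite{Henry}. Constants may now depend on $W$, $n$, and $s$, but not on $L$ or on the parameters $\ell$ and $b$ introduced below.

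\subsection{Construction of the $n$-pulse Manifold}

Set $\nu=0.99\sqrt\alpha$ and $\nu'=0.995\sqrt\alpha$. For a background value $b$ near $b_-$, let $\lambda:=W'(b)W''(b)$ and consider on $\R$ the system
\begin{equation}\label{e:pulse}
\varphi''=W'(b+\varphi)-W'(b)+\lambda\psi,\qquad
\psi''=W''(b+\varphi)\psi-\frac{W''(b+\varphi)-W''(b)}{W''(b)} .
\end{equation}
The Sturm-Liouville operator $\mathrm L:=\partial_z^2-W''(\phi_h)$ has kernel spanned by the odd function $\phi_h'$. It is therefore invertible from $H^2$ to $L^2$ on even functions with the weight $\cosh\nu'z$. At $b=b_-$ the system has a solution with $\varphi=\phi_h-b_-$, and its linearization there is triangular with diagonal entries $\mathrm L$. The implicit function theorem gives even solutions $(\varphi,\psi)$ that depend continuously on $b$. Together with their derivatives they are $O(e^{-\nu'|z|})$, uniformly in $b$.

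With $\mu[u]:=u''-W'(u)$, the variational derivative is $\nabla_XJ(u)=\mu''-W''(u)\mu$. System \eqref{e:pulse} implies that
\[
\mu[b+\varphi]=-W'(b)+\lambda\psi,\qquad \nabla_XJ(b+\varphi)=\lambda .
\]
We superpose these exact pulses and their reflections,
\[
\Phi(z;p):=b+\sum_{j=1}^n\sum_{i\in\mathbb Z}\bigl(\varphi(z-p_j-2iL)+\varphi(z+p_j-2iL)\bigr).
\]
This function is even about $0$ and about $L$, so it satisfies the no-flux boundary conditions. Its mass $\int_0^L(\Phi-b_-)=L(b-b_-)+n\int_\R\varphi$ does not depend on $p$. The gaps between neighboring centers are
\[
r_0=2p_1,\qquad r_j=p_{j+1}-p_j\quad(1\le j<n),\qquad r_n=2(L-p_n),
\]
and we take $\cP:=\{p:\min_jr_j\ge\ell\}$. Throughout, $\ell$ is large and
\begin{equation}\label{e:regime}
\delta:=e^{-\nu\ell},\qquad L\ge3n\ell,\qquad \delta^{1/10}\le|b-b_-|\le c .
\end{equation}
In \cite{CP} the mass exceeds that of $n$ homoclinic pulses by an amount of order one, and $\ell\gg\ln L$. Then $|b-b_-|\asymp1/L$, and the last condition in \eqref{e:regime} holds.

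\subsection{Verification of the Hypotheses}

We write $o(1)$ for quantities that vanish, uniformly in $L$ and $p$, as $\ell\to\infty$ and $b\to b_-$. Hypothesis (\textbf{E0}) follows from exponential decay and from $\partial_j\Phi=-\phi_h'(\cdot-p_j)+o(1)$ in $L^2$. The second variation is
\[
\cL_p[w,w]=\|w''-W''(\Phi)w\|_{L^2}^2-\int_0^L\mu[\Phi]W'''(\Phi)w^2\,dz,\qquad \|\mu[\Phi]\|_{L^\infty}=o(1).
\]
The boundedness of $\cL_p$ and the remainder estimate in (\textbf{E1}) follow from the embedding $H\subset L^\infty$, which is uniform in $L$.

For coercivity, choose cut-offs $\chi_j$ that equal one for $|z-p_j|\le\ell/4$, vanish for $|z-p_j|\ge\ell/3$, and have derivatives $O(1/\ell)$. Set $\chi_0=1-\sum_{j\ge1}\chi_j$. If $w\in N_p$ and $j\ge1$, then $\ip{\chi_jw}{\phi_h'(\cdot-p_j)}_X=o(1)\|w\|$. To the translate of $\chi_jw$ we apply the estimate on the line
\[
\|y\|_{H^2}\le C\bigl(\|\mathrm Ly\|_{L^2}+|\ip{y}{\phi_h'}|\bigr),
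\]
and to $\chi_0w$ we apply the Neumann estimate $\|y\|\le C\|y''-\alpha y\|_{L^2}$. The commutators and the changes of potential contribute $o(1)\|w\|$. Summing gives $\|w\|\le C\|w''-W''(\Phi)w\|_{L^2}$, and (\textbf{E1}) follows.

The expression $\nabla_XJ(b+v)-\lambda$ is a smooth function of $v$ and its derivatives, and vanishes when $v$ is zero or a translate of $\varphi$. At $v=\Phi-b$, it and its $p$-derivatives are therefore bounded pointwise by $C\sum e^{-\nu'(|z-x|+|z-x'|)}$, where the sum runs over pairs of distinct centers $x,x'$. Since $\nu'>\nu$,
\begin{equation}\label{e:res}
\|D_p^i(\nabla_XJ(\Phi)-\lambda)\|_{L^2}\le C\delta\qquad\text{for } i\le2\text{ and }\min_jr_j\ge\ell-4 .
\end{equation}
Constants annihilate $H_0$, so this is the first bound in (\textbf{E2}). The second is established in Lemma \ref{l:App} of the Appendix, which identifies the size $\omega$ of the force and shows that $c\delta^{9/8}\le\omega\le\delta$.

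\subsection{Pulse Dynamics for the $H^{-s}$ Gradient Flows}

Let $g_s$ be the metric induced by $\cG_s$. With $\hat\varphi(k):=\int_\R\varphi\cos kz\,dz$, set
\[
S(k):=k^{2-2s}\hat\varphi(k)^2,\qquad
\kappa_s:=\frac1\pi\int_{1/\ell}^\infty S(k)\,dk,\qquad
\tau_s:=\ell^{-1}+\ell^{2s-3}.
\]
The function $\hat\varphi$ is a Schwartz function, uniformly in $b$, and $\hat\varphi(0)\ge c$. Hence $\kappa_s\asymp1$ for $s<3/2$ and $\kappa_{3/2}\asymp\ln\ell$. In both cases $\tau_s/\kappa_s\to0$ as $\ell\to\infty$.

\begin{thm}\label{t:FCH}
Assume \eqref{e:regime}, with $\ell$ sufficiently large.

(a) Let $s\ge0$ and $L^{3s}\delta\le c$. Then Theorem \ref{t:gap} applies to $(L/\pi)^{2s}\cG_s$ with $\rho=CL^s$. After the transient, the $\cG_s$ flow satisfies
\[
|g_s(\hat p)\dot{\hat p}+\nabla E(\hat p)|\le CL^{4s}\delta^2 .
\]

(b) Let $0\le s<3/2$ and $\ell\ge\ell_0(T)$, with no upper bound on $L$. For $t\le T/\omega$, and as long as $q\in\cP$, the solution starting at $\Phi(p_0)$ satisfies
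\[
\|u(t)-\Phi(q(t))\|\le C_T\bigl(\delta^{7/8}+\omega^{(3-2s)/(2s)}\bigr).
\]
The last term is omitted for $s=0$.

(c) Let $0\le s\le3/2$. Then $|\kappa_sg_s^{-1}\nabla E-\nabla E|\le C\omega\,\tau_s/\kappa_s$ on $\cP$.

(d) Let $s>3/2$, $n\ge2$, and $L=3n\ell$. There is $p\in\cP$ with $|\nabla E(p)|\asymp\omega$ at which the angle between $g_s^{-1}\nabla E$ and $g_0^{-1}\nabla E$ is at least $c$.
\end{thm}

\begin{remark}
The error in (a) is $o(\omega)$ when $\ell\gg\ln L$, and in particular in the setting of (d). By (c), for $s\le3/2$ every reduced flow becomes $\dot q=-\nabla E$ at leading order when time is measured in units of $\kappa_s$. By (d), no rescaling of time achieves this for $s>3/2$. We do not prove an analogue of (b) for $s\ge3/2$.
\end{remark}

\begin{proof}
We expand in the basis $\sqrt{2/L}\cos kz$, where $k$ runs over the positive multiples of $\pi/L$. The coefficients of $\Phi$ are $\sqrt{2/L}\,\hat\varphi(k)\sum_j\cos kp_j$, and therefore
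\begin{equation}\label{e:gs}
(g_s)_{ij}=\frac2L\sum_kS(k)\sin kp_i\sin kp_j .
\end{equation}
We will use the bound $\frac1L\sum_{k_1<k\le k_2}k^a\le C_a\int_{k_1/2}^{k_2}k^a\,dk$, valid for real $a$ and $k_1\ge0$.

The expansion shows that $\|\cG_s^{1/2}\partial_j\Phi\|_X\le C$. By \eqref{e:CS} we may take $\rho=CL^s$ and $K=C\rho^2$ for the normalized gradient. The product $g\dot{\hat p}$ is unchanged by the rescaling of time, so \eqref{e:law} gives (a).

To prove (c), split \eqref{e:gs} as $g_s=g^<+g^>$ according to whether $k\le1/\ell$ or $k>1/\ell$. Both parts are non-negative. On $[1/\ell,\infty)$ the supremum and total variation of $S$ are at most $C\ell\tau_s$. Write
\[
2\sin kp_i\sin kp_j=\cos k(p_i-p_j)-\cos k(p_i+p_j).
\]
Apart from $p_i-p_i$, each argument $x$ has distance at least $\ell/2$ from $2L\mathbb Z$, so the partial sums of $\frac1L\sum\cos kx$ are $O(1/\ell)$. We sum these terms by parts and compare the remaining Riemann sum with its integral. On $\cP_1$ this gives
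\begin{equation}\label{e:high}
g^>=\kappa_sI+O(\tau_s),\qquad\text{and hence}\qquad g_s\ge\tfrac12\kappa_sI .
\end{equation}
By Lemma \ref{l:App}, up to an error $O(\delta^{3/2})$ the force $\nabla E$ is a combination, with coefficients $O(\omega)$, of the vectors $\xi=\ve_j-\ve_{j+1}$ for which $r_j\le2\ell$. For these vectors $|\sum_i\xi_i\sin kp_i|\le2k\ell$, including when $j=0$ or $j=n$. Thus
\[
|g^<\xi|\le\frac{C\ell}{L}\sum_{k\le1/\ell}k^{3-2s}\le C\tau_s .
\]
With \eqref{e:high} we obtain $|\kappa_sg_s^{-1}\xi-\xi|\le C\tau_s/\kappa_s$. The error term is negligible because $|\kappa_sg_s^{-1}|\le2$ and $\delta^{3/2}\le C\omega\delta^{3/8}$.

For (b), estimate \eqref{e:high} gives $g_s\ge cI$, and the expansion gives $\|D^2\Phi\|_{\cG_s}\le C$. So $\rho$ and $K$ are constants, and $\Omega\asymp\omega$. The norm $\|\cdot\|_\Omega$ is diagonal in the cosine basis, and \eqref{e:semi} yields
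\[
\theta'^2\le\frac CL\sum_k(1+k^2)S(k)\min\{1,\omega k^{-2s}\}
\le C\bigl(\omega^{(3-2s)/(2s)}+\omega|\ln\omega|\bigr).
\]
For $s>0$ the last bound follows by splitting the sum at $k=\omega^{1/(2s)}$ and $k=1$. For $s=0$ the sum is $O(\omega)$. Moreover $\beta'=0$ and $\beta^2\le C\delta^2/\omega\le C\delta^{7/8}$. Theorem \ref{t:main} now gives
\[
\|u-\Phi(q)\|\le C\varepsilon+\|w\|\le C_T(\theta'^2+\beta^2+\omega),
\]
which is (b).

For (d), let $2p_1\in[\ell,2\ell]$ be a point at which the maximum defining $\omega$ in Lemma \ref{l:App} is attained, and let $p_j=(3j-\frac32)\ell$ for $j\ge2$. All gaps other than $r_0$ are at least $3\ell$, so $\nabla E=\pm\omega\ve_1+o(\omega)$. By (c), $g_0^{-1}\nabla E$ is asymptotically parallel to $\ve_1$. The points $x=p/L$ lie in a compact subset of $\{0<x_1<\dots<x_n<1\}$. Since $2s-2>1$, dominated convergence in \eqref{e:gs} shows that, as $\ell\to\infty$,
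\[
\frac{L^{3-2s}}{\hat\varphi(0)^2}\,g_s-A(x)\to0,\qquad
A_{ij}(x):=2\sum_{m\ge1}(\pi m)^{2-2s}\sin\pi mx_i\,\sin\pi mx_j .
\]
The matrix $A(x)$ is continuous in $x$. It is positive definite, because point masses at distinct points are linearly independent. Its entries are strictly positive, since
\[
A_{ij}=\frac1{\Gamma(s-1)}\int_0^\infty t^{s-2}P_t(x_i,x_j)\,dt,
\]
where $P_t$ is the Dirichlet heat kernel on $(0,1)$. Thus $\ve_1$ is not an eigenvector of $A(x)$. By compactness, the angle between $A(x)^{-1}\ve_1$ and $\ve_1$ is bounded below.
\end{proof}

\section{Appendix}

We compute the force between pulses. Let $\ve_1,\dots,\ve_n$ be the standard basis of $\R^n$, and set $\ve_0=\ve_{n+1}=0$. The formula below differs from the pure exponential law stated in \cite{CP}, notably by the factor $\lambda$. This factor is to be expected: $J$ is a perfect square, so at $b=b_-$ the interaction energy is $O(\delta^2)$.

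\begin{lem}\label{l:App}
There is a smooth function $h$, depending on $b$, with $|h(r)|\le Ce^{-\nu r}$, such that on $\cP_1$
\begin{equation}\label{e:force}
\nabla E=\lambda\sum_{j=0}^nh(r_j)(\ve_j-\ve_{j+1})+O(\delta^{3/2}).
\end{equation}
The number $\omega:=|\lambda|\max_{r\ge\ell}|h(r)|$ satisfies $c\delta^{9/8}\le\omega\le\delta$, the maximum is attained in $[\ell,2\ell]$, and $|\nabla E|+|D^2E|\le C\omega$ on $\cP_1$.
\end{lem}

\begin{proof}
For $z\ge0$, the vector $Y=(\varphi,\psi)$ satisfies $Y''-B^2Y=N$, where $N=O(e^{-2\nu'z})$ and $B$ is the principal square root of
\[
\begin{pmatrix}W''(b)&\lambda\\-W'''(b)/W''(b)&W''(b)\end{pmatrix}.
\]
The eigenvalues $\nu_1,\nu_2$ of $B$ tend to $\sqrt\alpha$ as $b\to b_-$. Subtracting the particular solution $\int_z^\infty B^{-1}\sinh(B(x-z))N(x)\,dx$ leaves a bounded solution of the homogeneous equation. Hence
\[
Y'(z)=e^{-Bz}y+O(e^{-2\nu'z}),
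\]
with $y\in\R^2$ continuous in $b$. We define $h(r)$ to be four times the product of the two components of $e^{-Br/2}y$, so that
\begin{equation}\label{e:h}
4\varphi'(r/2)\psi'(r/2)=h(r)+O(e^{-3\nu r/2}).
\end{equation}

At $b=b_-$ we have $y_1\ne0$, because $|\phi_h'|\asymp e^{-\sqrt\alpha z}$ for large $z$. There $B$ is lower triangular, with a nonzero off-diagonal entry because $W'''(b_-)\ne0$. Thus $h=(a_0+a_1r)e^{-\sqrt\alpha r}$ with $a_1\ne0$. For every $b$, the function $h$ solves the third-order linear equation with characteristic roots $-\nu_1$, $-\nu_2$, and $-(\nu_1+\nu_2)/2$. Its coefficients and initial data are continuous in $b$. Consequently $\mathbf h:=(h,h',h'')$ satisfies, uniformly for $b$ near $b_-$ and $r\ge0$,
\begin{equation}\label{e:hvec}
c\,e^{-1.01\sqrt\alpha\,r}\le|\mathbf h(r)|\le Ce^{-\nu r},\qquad
|\mathbf h(r)|\asymp\max_{[r+2,r+3]}|h| .
\end{equation}
The second relation is the equivalence of norms on the three-dimensional solution space. Since $|\lambda|\asymp|b-b_-|$ and $\frac1{10}+\frac{1.01}{0.99}<\frac98$, the bounds on $\omega$ and the location of the maximum follow.

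Let $z_0=0$, $z_n=L$, and $z_j=(p_j+p_{j+1})/2$ otherwise, and set $I_j=[z_{j-1},z_j]$. The function
\[
\cH[u]:=\mu'u'-\mu W'(u)-\tfrac12\mu^2-\lambda u,\qquad \mu=\mu[u],
\]
satisfies $\partial_z\cH[u]=(\nabla_XJ(u)-\lambda)u'$. We have $\partial_j\Phi=-\Phi_z\mathbf 1_{I_j}+O(\delta^{1/2})$ in $L^2$, so \eqref{e:res} gives
\begin{equation}\label{e:dE}
\partial_jE=\int_0^L(\nabla_XJ(\Phi)-\lambda)\,\partial_j\Phi\,dz
=\cH[\Phi](z_{j-1})-\cH[\Phi](z_j)+O(\delta^{3/2}).
\end{equation}
In the variables $v=u-b$ and $\tilde\mu=\mu+W'(b)$ the linear terms of $\cH$ vanish, and
\[
\cH[u]-\cH[b]=\tilde\mu'v'+Q(v,\tilde\mu)+O(|v|^3+|\tilde\mu|^3)
\]
for a quadratic form $Q$. The left-hand side is zero on the exact pulse. Hence, at the point $r_j/2$,
\[
Q(\varphi,\lambda\psi)=-\lambda\varphi'\psi'+O(\delta^{3/2}).
\]
At $z_j$ the two nearest pulses of $\Phi$ are placed symmetrically. Up to $O(\delta)$ we therefore have $v'=\tilde\mu'=0$ and $(v,\tilde\mu)=2(\varphi,\lambda\psi)(r_j/2)$ there. With \eqref{e:h} this gives
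\[
\cH[\Phi](z_j)-\cH[b]=-\lambda h(r_j)+O(\delta^{3/2}),
\]
and \eqref{e:force} follows from \eqref{e:dE}.

These estimates hold whenever $\min_jr_j\ge\ell-4$. On that set the remainder in \eqref{e:force} has second derivatives $O(\delta)$, by \eqref{e:res} and \eqref{e:hvec}. Interpolation shows that its first derivatives are $O(\delta^{5/4})$ on $\cP_1$. Since $\delta^{5/4}\le C\omega$, and $|\lambda||\mathbf h(r)|\le C\omega$ for $r\ge\ell-2$ by \eqref{e:hvec}, we conclude that $|\nabla E|+|D^2E|\le C\omega$.
\end{proof}

\end{document}
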